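\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hz}{\mathcal{H}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[$J$-equations on holomorphic submersions: a short proof]{A short proof of the solvability of $J$-equations on holomorphic submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Murakami's theorem that solutions of the $J$-equation on the fibers and the base of a holomorphic submersion yield a solution on the total space. We observe that a first order approximate solution is automatically a subsolution, so that the theorem follows at once from the criterion of Song and Weinkove. We then dispense with this criterion, using only linear elliptic theory in fixed norms and the contraction principle. The latter argument also proves the corresponding theorem for the deformed Hermitian-Yang-Mills equation with arbitrary phase.
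\end{abstract}

\maketitle

\section{Introduction}

One way to find canonical K\"ahler metrics is to assemble them from the fibers and the base of a fibration, in classes where the base is very large. For constant scalar curvature metrics, this was done by Fine \cite{Fine} on fibered surfaces and by Dervan-Sektnan \cite{DS} in higher dimensions. Murakami \cite{Mur} obtained the corresponding result for the $J$-equation. The purpose of this paper is to simplify its proof.

Let $(M,\chi)$ be a compact K\"ahler manifold of dimension $p$. A K\"ahler form $\omega$ solves the $J_\chi$-equation if the trace $\Lambda_\omega\chi$ is constant, in which case
\begin{equation}\label{eq:J}
\Lambda_\omega\chi=c,\qquad c=\frac{p\int_M\chi\wedge\omega^{p-1}}{\int_M\omega^p}.
\end{equation}

\begin{setup}\label{setup}
The map $\pi:X\to B$ is a holomorphic submersion of compact connected K\"ahler manifolds, with connected fibers $X_b$ of dimension $m\ge1$. We put $n=\dim B\ge1$ and $N=m+n$. We are given K\"ahler forms $\chi$ on $X$ and $\omega_B$ on $B$, and a closed real $(1,1)$-form $\omega_X$ on $X$. The restrictions of $\omega_X$ and $\chi$ to $X_b$ are written $\omega_b$ and $\chi_b$.
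\end{setup}

Connectedness is left implicit in \cite{Mur}, where it is used to invert the linearized operators. We omit $\pi^*$ from the notation.

Suppose that every $\omega_b$ is K\"ahler. Then $TX=\V\oplus\Hz$, where $\V=\ker d\pi$ and $\Hz$ is its $\omega_X$-orthogonal complement. Subscripts $\V$ and $\Hz$ indicate the two diagonal blocks of a $(1,1)$-form. Define
\[
\chi_B=V^{-1}\pi_*(\chi_\Hz\wedge\omega_X^m),\qquad V=\int_{X_b}\omega_b^m .
\]
This is the form called $\pi_B(\chi_\Hz)$ in \cite{Mur}.

\begin{theorem}[{\cite[Theorem 1.4]{Mur}}]\label{thm:main}
In Setup \ref{setup}, suppose that each $\omega_b$ is a K\"ahler form solving the $J_{\chi_b}$-equation, and that $\omega_B$ solves the $J_{\chi_B}$-equation. Then, for all sufficiently large $k$, the class $[\omega_X+k\omega_B]$ contains a solution of the $J_\chi$-equation.
\end{theorem}

There are two proofs in \cite{Mur}, and both start from approximate solutions. The first verifies the subsolution criterion of Song-Weinkove \cite{SW}. It expands the constant $c$ and an $(N-1,N-1)$-form in $k$, the latter through three orders, and then distinguishes cases according to the test form. The second follows \cite{Fine} and works in the Sobolev spaces of the degenerating metrics. It requires a uniform Sobolev inequality, an eigenvalue bound for these metrics, and elliptic estimates in rescaled charts. We replace these arguments by two observations.

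First, the subsolution condition says that the sum of all but one of the eigenvalues of $\chi$ with respect to $\omega$ is less than $c$. For a first order approximate solution, the full sum is $c+O(k^{-2})$, while every eigenvalue is at least $C^{-1}k^{-1}$. So the condition holds with nothing further to compute (Lemma \ref{lem:sub}). Together with \cite{SW}, this is our first proof.

Second, approximate solutions exist to every order, so we can afford to lose any fixed power of $k$. There is then no reason to adapt the norms to the fibration. If the equation is written as a polynomial in $\omega$, its linearization is in divergence form, and an energy estimate in the norms of the fixed metric $\chi$ suffices (Proposition \ref{prop:pert}). This is our second proof. It uses no existence theorem or a priori estimate for nonlinear equations.

The scheme of correcting and then perturbing is due to \cite{Fine}. The form of the approximate solutions and the idea of applying \cite{SW} come from \cite{Mur}. The self-adjointness of the linearized trace operator is in Hashimoto \cite{Has}. Proposition \ref{prop:pert} is a quantitative version of the usual openness argument for generalized Monge-Amp\`ere equations (see Pingali \cite{Pin}), and the tools in its proof are classical. Jian-Shi \cite{JS} also differentiate along fixed vector fields, and use equations that extend smoothly to the adiabatic limit, in their study of collapsing constant scalar curvature metrics. They prove uniform weighted estimates, which we do not need.

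The second proof also applies to the deformed Hermitian-Yang-Mills (dHYM) equation. A closed real $(1,1)$-form $\omega$ on $(M,\chi)$ solves the dHYM$_\chi$ equation if $e^{-\I\theta}(\omega+\I\chi)^p$ is a positive volume form for some constant $\theta$. In Setup \ref{setup}, put $\alpha=\omega_X+\I\chi$ and suppose that each $\omega_b$ solves the dHYM$_{\chi_b}$ equation. Since $\int_{X_b}\alpha^m$ does not depend on $b$, we have $\alpha^m|_{X_b}=e^{\I\theta_0}\mu_b$ with a single constant $\theta_0$ and volume forms $\mu_b$ of constant total mass. Define
\begin{equation}\label{eq:chiB}
\tilde\chi_B=\frac{\pi_*\im\bigl(e^{-\I\theta_0}\alpha^{m+1}\bigr)}{(m+1)\int_{X_b}\mu_b}.
\end{equation}
The base form used in \cite[Section 3]{Mur} is this one multiplied by $(m+1)/\sin^2\theta_0$ or $(m+1)/\cos^2\theta_0$, according to the phase. Such a factor does not affect the $J$-equation.

\begin{theorem}[{\cite[Theorem 1.9]{Mur}}]\label{thm:dhym}
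In Setup \ref{setup}, suppose that each $\omega_b$ solves the dHYM$_{\chi_b}$ equation, and that $\omega_B$ solves the $J_{\tilde\chi_B}$-equation. Then, for all sufficiently large $k$, the class $[\omega_X+k\omega_B]$ contains a solution of the dHYM$_\chi$ equation.
\end{theorem}

No condition is imposed on $\theta_0$, and all phases are treated together.

\subsection*{Outline}
Section \ref{sec:J} concerns the $J$-equation. Subsection \ref{sec:pre} contains the linear theory, and Subsection \ref{sec:app} the approximate solutions. The two proofs of Theorem \ref{thm:main} are completed in Subsections \ref{sec:first} and \ref{sec:second}. Section \ref{sec:dhym} makes the changes needed for Theorem \ref{thm:dhym}.

\section{$J$-equation}\label{sec:J}

We write $dd^c=\I\partial\bar\partial$ and $\eps=1/k$. A family of tensors on $X$ is $O(\eps^j)$ if each of its $C^l$-norms, taken with respect to $\chi$, is at most $C_l\eps^j$ for small $\eps>0$. The letter $C$ denotes positive constants independent of $k$, which may change from line to line.

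\subsection{Preliminaries}\label{sec:pre}
Let $(M,\chi)$ be a compact connected K\"ahler manifold of dimension $p$. We identify real $(1,1)$-forms with Hermitian matrices. The derivative of $\Lambda_\omega\chi=\tr(\omega^{-1}\chi)$ with respect to $\omega$ in the direction $\xi$ is $-(\chi,\xi)_\omega$, where $(\chi,\xi)_\omega=\tr(\omega^{-1}\chi\,\omega^{-1}\xi)$. With $c$ as in \eqref{eq:J}, put
\[
P(\omega)=c\,\omega^p-p\,\chi\wedge\omega^{p-1},\qquad
P'(\omega)=p\bigl(c\,\omega^{p-1}-(p-1)\chi\wedge\omega^{p-2}\bigr).
\]
Differentiating the identity $P(\omega)=(c-\Lambda_\omega\chi)\,\omega^p$ with $c$ fixed gives
\begin{equation}\label{eq:key}
\xi\wedge P'(\omega)=\bigl((\chi,\xi)_\omega+(c-\Lambda_\omega\chi)\Lambda_\omega\xi\bigr)\,\omega^p .
\end{equation}
A real $(p-1,p-1)$-form $\gamma$ is called positive if $\xi\wedge\gamma>0$ for every nonzero semipositive $(1,1)$-form $\xi$ at every point. Inequalities between such forms are understood in the same way.

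\begin{lemma}\label{lem:linear}
If $\gamma$ is closed and positive, then $u\mapsto dd^cu\wedge\gamma$ maps $C^\infty(M)$ onto the smooth top degree forms of integral zero, and its kernel consists of the constants. In particular, if $\omega$ solves the $J_\chi$-equation, then $(\chi,dd^cu)_\omega=f$ is solvable exactly when $\int_Mf\omega^p=0$.
\end{lemma}

\begin{proof}
The operator is elliptic, and Stokes' theorem gives
\begin{equation}\label{eq:energy}
-\int_Mv\,dd^cu\wedge\gamma=\int_M\I\,\partial v\wedge\bar\partial u\wedge\gamma .
\end{equation}
So it is formally self-adjoint with the constants as kernel, and the Fredholm alternative applies. For the last assertion, take $\gamma=P'(\omega)$ and use \eqref{eq:key}.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem \ref{thm:main}. The constant $c_0=\Lambda_{\omega_b}\chi_b$ does not depend on $b$, by \eqref{eq:J} and Stokes' theorem. Let $\langle\,\cdot\,\rangle$ denote the average over the fibers with respect to $\omega_b^m$.

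At a point of $X_b$, we regard $\chi_\Hz$ as a positive $(1,1)$-form on $T_bB$. Then $\chi_B=\langle\chi_\Hz\rangle$, so $\chi_B$ is positive. The part of $\chi\wedge\omega_X^m$ of top vertical degree is $(\chi_\Hz+c_0(\omega_X)_\Hz)\wedge(\omega_X)_\V^m$. Hence
\[
V\chi_B=\pi_*\Bigl(\chi\wedge\omega_X^m-\frac{c_0}{m+1}\,\omega_X^{m+1}\Bigr)
\]
is closed, and $\chi_B$ is K\"ahler. For a real $(1,1)$-form $\xi$ on $X$, let $\ell(\xi)$ be the function equal to $(\chi_b,\xi|_{X_b})_{\omega_b}$ on each $X_b$.

\begin{lemma}\label{lem:solve}
For every $f\in C^\infty(X)$, there are $\psi\in C^\infty(B)$ and $\phi\in C^\infty(X)$ such that
\[
f-(\chi_\Hz,dd^c\psi)_{\omega_B}-\ell(dd^c\phi)
\]
is constant. If $\langle f\rangle$ is constant, we may take $\psi=0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:linear} on $B$ gives $\psi$ and a constant $a$ with $(\chi_B,dd^c\psi)_{\omega_B}=\langle f\rangle-a$. If $\langle f\rangle$ is constant, $\psi=0$ will do. The function $g=f-a-(\chi_\Hz,dd^c\psi)_{\omega_B}$ satisfies $\langle g\rangle=0$.

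By Lemma \ref{lem:linear} on $X_b$ and elliptic regularity, $\phi\mapsto\ell(dd^c\phi)+\langle\phi\rangle$ is an isomorphism of Sobolev spaces $L^2_{s+2}(X_b)\to L^2_s(X_b)$ for every $s\ge0$. In a smooth local trivialization of $\pi$ it depends smoothly on $b$, and hence so does its inverse. Applying the inverses to $g$, we obtain $\phi\in C^\infty(X)$ with $\ell(dd^c\phi)+\langle\phi\rangle=g$. Averaging gives $\langle\phi\rangle=0$, so $\ell(dd^c\phi)=g$.
\end{proof}

\subsection{Approximate solutions}\label{sec:app}
The following expansion is the only one we need.

\begin{lemma}\label{lem:exp}
Let $\beta$ be a positive $(1,1)$-form on $B$, let $\xi$ be a real $(1,1)$-form on $X$, and put $\omega=\eps^{-1}\beta+\omega_X+\eps\xi$. Then
\begin{equation}\label{eq:exp}
\Lambda_\omega\chi=c_0+\eps\bigl(\Lambda_\beta\chi_\Hz-\ell(\xi)\bigr)+\eps^2R,
\end{equation}
where $R(x)$ is a smooth function of $(x,\eps,\beta(\pi(x)),\xi(x))$ on a neighborhood of $\{\eps=0\}$.
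\end{lemma}

\begin{proof}
In a frame adapted to $\V\oplus\Hz$, the matrix of $\omega_X$ is block diagonal. With $D=\mathrm{diag}(I_m,\eps I_n)$, the matrix
\[
D\omega=\begin{bmatrix}\omega_b+\eps\xi_\V&O(\eps)\\O(\eps^2)&\beta+O(\eps)\end{bmatrix}
\]
is polynomial in $(\eps,\beta,\xi)$, invertible at $\eps=0$, and block triangular modulo $\eps^2$. Therefore $\omega^{-1}=(D\omega)^{-1}D$ is smooth across $\eps=0$, and
\[
\omega^{-1}=\begin{bmatrix}(\omega_b+\eps\xi_\V)^{-1}&0\\0&\eps\beta^{-1}\end{bmatrix}+O(\eps^2).
\]
Multiply by $\chi$, take the trace, and apply Taylor's formula in $\eps$.
\end{proof}

\begin{proposition}\label{prop:app}
There are functions $\psi_j\in C^\infty(B)$, $\phi_j\in C^\infty(X)$ and constants $c_j$ for $j\ge1$, with $\psi_1=0$, such that for every $r\ge1$ the form
\[
\omega_{k,r}=\omega_X+k\omega_B+dd^c\sum_{j=1}^r\bigl(k^{2-j}\psi_j+k^{-j}\phi_j\bigr)
\]
satisfies $\Lambda_{\omega_{k,r}}\chi=\sum_{j=0}^rc_j\eps^j+O(\eps^{r+1})$.
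\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:exp} with
\[
\beta=\omega_B+\sum_{j=2}^r\eps^{j-1}dd^c\psi_j,\qquad \xi=\sum_{j=1}^r\eps^{j-1}dd^c\phi_j .
\]
By hypothesis $\langle\Lambda_{\omega_B}\chi_\Hz\rangle=\Lambda_{\omega_B}\chi_B$ is constant. So Lemma \ref{lem:solve} gives $\phi_1$ such that $c_1=\Lambda_{\omega_B}\chi_\Hz-\ell(dd^c\phi_1)$ is constant. This is the case $r=1$.

Suppose that the assertion holds for $r$. Since $\Lambda_{\omega_{k,r}}\chi$ is smooth in $(x,\eps)$ across $\eps=0$, it equals $\sum_{j=0}^rc_j\eps^j+\eps^{r+1}f+O(\eps^{r+2})$ for some $f\in C^\infty(X)$. Passing to $\omega_{k,r+1}$ adds $\eps^r(dd^c\psi_{r+1},dd^c\phi_{r+1})$ to $(\beta,\xi)$. As $\beta=\omega_B+O(\eps)$, this changes \eqref{eq:exp} by
\[
-\eps^{r+1}\bigl((\chi_\Hz,dd^c\psi_{r+1})_{\omega_B}+\ell(dd^c\phi_{r+1})\bigr)+O(\eps^{r+2}).
\]
By Lemma \ref{lem:solve}, we can make the new coefficient of $\eps^{r+1}$ constant.
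\end{proof}

Fix $r\ge1$. Up to $O(\eps)$, the form $\omega_{k,r}$ is block diagonal with blocks $\omega_b$ and $\eps^{-1}\omega_B+O(1)$. Thus, for $k\gg0$,
\begin{equation}\label{eq:bounds}
C^{-1}\chi\le\omega_{k,r}\le C\eps^{-1}\chi .
\end{equation}
From now on, $c$, $P$ and $P'$ refer to the class $[\omega_X+k\omega_B]$ on $X$. The constant $c$ is the mean of $\Lambda_{\omega_{k,r}}\chi$ with respect to the volume form $\omega_{k,r}^N$. Hence Proposition \ref{prop:app} shows that $c$ is bounded and that
\begin{equation}\label{eq:error}
c-\Lambda_{\omega_{k,r}}\chi=O(\eps^{r+1}).
\end{equation}

\begin{lemma}\label{lem:sub}
For each $r\ge1$, we have $P'(\omega_{k,r})\ge C^{-1}\eps\,\chi^{N-1}$ for $k\gg0$.
\end{lemma}

\begin{proof}
Put $\omega=\omega_{k,r}$ and let $\xi\ge0$. The upper bound in \eqref{eq:bounds} gives $(\chi,\xi)_\omega\ge C^{-1}\eps\Lambda_\omega\xi$. By \eqref{eq:error}, the other term in \eqref{eq:key} is at most $C\eps^2\Lambda_\omega\xi$ in absolute value. Hence $\xi\wedge P'(\omega)\ge C^{-1}\eps\,\xi\wedge\omega^{N-1}$ for $k\gg0$. Now use the lower bound in \eqref{eq:bounds}.
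\end{proof}

\subsection{First proof of Theorem \ref{thm:main}}\label{sec:first}
This proof needs only the case $r=1$ of the above, together with the following criterion.

\begin{theorem}[{\cite[Theorem 1.1]{SW}}]\label{thm:SW}
A K\"ahler class on a compact K\"ahler manifold $(M,\chi)$ of dimension $p$ contains a solution of \eqref{eq:J} if and only if it contains a K\"ahler form $\omega$ with $c\,\omega^{p-1}-(p-1)\chi\wedge\omega^{p-2}>0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k\gg0$, the form $\omega_{k,1}$ is K\"ahler by \eqref{eq:bounds}, and it satisfies the required inequality by Lemma \ref{lem:sub}.
\end{proof}

\subsection{Second proof of Theorem \ref{thm:main}}\label{sec:second}
We now replace Theorem \ref{thm:SW} by an elementary perturbation result, in which the fibration plays no role.

\begin{proposition}\label{prop:pert}
Let $(X,\chi)$ be a compact connected K\"ahler manifold of dimension $N$, and put $l=N+2$. There are an integer $A\ge1$ and a number $\delta_0>0$, depending only on $(X,\chi)$, with the following property. Let $0<\delta<\delta_0$, and let $\gamma_j$, $0\le j\le N$, be smooth closed real $(N-j,N-j)$-forms with
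\[
\int_X\gamma_0=0,\qquad\|\gamma_0\|_{C^l}\le\delta^A,\qquad\gamma_1\ge\delta\chi^{N-1},\qquad\|\gamma_j\|_{C^l}\le\delta^{-1}\quad(j\ge1).
\]
Then there is $u\in C^\infty(X)$ with $\sum_{j=0}^N\gamma_j\wedge(dd^cu)^j=0$ and $|dd^cu|_\chi\le\delta$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|_s$ be the norm of $L^2_s(X,\chi)$, with $\|\cdot\|_{-1}$ dual to $\|\cdot\|_1$. In this proof $C$ depends only on $(X,\chi)$, and we take $\delta_0$ so small that $C\delta\le1/2$ for each of the finitely many constants that occur. Put $Lu=dd^cu\wedge\gamma_1/\chi^N$.

\emph{Step 1: the linear estimate.} We claim that, for $0\le s\le l+1$,
\begin{equation}\label{eq:est}
\|du\|_s\le\delta^{-a_s}\|Lu\|_{s-1}\qquad\text{for all }u\in C^\infty(X),
\end{equation}
where $a_0=2$ and $a_{s+1}=2a_s+2$. For $s=0$, we may assume that $u$ has mean zero. Then \eqref{eq:energy} and the Poincar\'e inequality give
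\[
\delta\|du\|_0^2\le C\|u\|_1\|Lu\|_{-1}\le C\|du\|_0\|Lu\|_{-1}.
\]
Suppose that \eqref{eq:est} holds for some $s\le l$. Fix finitely many real vector fields $Z$ spanning $TX$ at every point. The commutator $[L,Z]$ has order at most two and kills constants, and its coefficients are bounded by $C\delta^{-1}$ in $C^{l-1}$. Hence $\|[L,Z]u\|_{s-1}\le C\delta^{-1}\|du\|_s$. Applying \eqref{eq:est} to $Zu$ and then to $u$, we get
\[
\|d(Zu)\|_s\le C\delta^{-a_s}\bigl(\|Lu\|_s+\delta^{-1}\|du\|_s\bigr)\le C\delta^{-2a_s-1}\|Lu\|_s .
\]
Since $\|du\|_{s+1}\le C\bigl(\|du\|_s+\sum_Z\|d(Zu)\|_s\bigr)$, the claim follows.

\emph{Step 2: the contraction.} Let $E_s\subset L^2_s$ be the subspace of functions of mean zero with respect to $\chi^N$. By Lemma \ref{lem:linear}, \eqref{eq:est} and the density of smooth functions, $L:E_{l+2}\to E_l$ is invertible with $\|L^{-1}\|\le\delta^{-a}$, where $a=a_{l+1}+1$. Our equation is $u=T(u)$, where
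\[
T(u)=-L^{-1}\Bigl(\frac{\gamma_0}{\chi^N}+Q(u)\Bigr),\qquad Q(u)=\sum_{j=2}^N\frac{\gamma_j\wedge(dd^cu)^j}{\chi^N}.
\]
The space $L^2_l$ is an algebra because $l>N$. So $Q$ is continuous from $E_{l+2}$ to $L^2_l$, and it takes values in $E_l$ by Stokes' theorem and density. On the closed ball of radius $\rho\le1$ about $0$, it has Lipschitz constant at most $C\delta^{-1}\rho$.

Take $\rho=\delta^{a+2}$ and $A=2a+3$. On this ball $T$ has Lipschitz constant at most $C\delta\le1/2$, and $\|T(0)\|_{l+2}\le C\delta^{A-a}\le\rho/2$. Hence $T$ has a fixed point $u$ in the ball.

By the Sobolev embedding, $u\in C^3$ and $|dd^cu|_\chi\le C\rho\le\delta^3$. The form $\sum_{j\ge1}j\gamma_j\wedge(dd^cu)^{j-1}$ thus differs from $\gamma_1$ by at most $C\delta^2$, so it is positive. In other words, the equation is elliptic at $u$. A $C^3$ solution of a smooth second order equation that is elliptic at the solution is smooth \cite[Lemma 17.16]{GT}, so $u\in C^\infty(X)$.
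\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be as in Proposition \ref{prop:pert}, and put
\begin{equation}\label{eq:choice}
\delta=\eps^{N+1},\qquad r=(N+1)(A+1).
\end{equation}
Expand $P(\omega_{k,r}+dd^cu)=\sum_j\gamma_j\wedge(dd^cu)^j$. Each $\gamma_j$ is a polynomial of degree at most $N$ in $\omega_{k,r}=O(\eps^{-1})$ and $\chi$, with bounded constant coefficients. So it is closed and $O(\eps^{-N})$. The form $\gamma_0=P(\omega_{k,r})$ has integral zero by the definition of $c$, and it is $O(\eps^{r+1-N})=O(\eps^2\delta^A)$ by \eqref{eq:error}. Finally, $\gamma_1=P'(\omega_{k,r})\ge C^{-1}\eps\chi^{N-1}$ by Lemma \ref{lem:sub}.

Thus Proposition \ref{prop:pert} applies for $k\gg0$. The resulting form $\omega=\omega_{k,r}+dd^cu$ is K\"ahler by \eqref{eq:bounds}, and $P(\omega)=0$ is the $J_\chi$-equation.
\end{proof}

\begin{remark}
This proof also describes the solution asymptotically. For any integer $q\ge N+1$, the choice $\delta=\eps^q$ and $r=q(A+1)$ gives a solution $\omega$ with $|\omega-\omega_{k,r}|_\chi\le k^{-q}$ for $k\gg0$.
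\end{remark}

\section{Deformed Hermitian-Yang-Mills equations}\label{sec:dhym}

In this section we assume the hypotheses of Theorem \ref{thm:dhym}. We redefine $P$, $\ell$ and $\langle\,\cdot\,\rangle$ so that the arguments of Section \ref{sec:J} apply. Phases are taken modulo $2\pi$.

\subsection{Preliminaries}
On $(M,\chi)$, let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of a closed real $(1,1)$-form $\omega$ with respect to $\chi$. Then $(\omega+\I\chi)^p=e^{\I\theta_\chi(\omega)}\mu_\omega$, where
\[
\theta_\chi(\omega)=\sum_j\arccot\lambda_j,\qquad\mu_\omega=\prod_j(1+\lambda_j^2)^{1/2}\,\chi^p\ge\chi^p,
\]
and $\arccot$ takes values in $(0,\pi)$. Given a constant $\theta$, put $\tau=\theta-\theta_\chi(\omega)$ and
\begin{align*}
P(\omega)&=-\im\bigl(e^{-\I\theta}(\omega+\I\chi)^p\bigr)=(\sin\tau)\,\mu_\omega,\\
P'(\omega)&=-p\,\im\bigl(e^{-\I\theta}(\omega+\I\chi)^{p-1}\bigr).
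\end{align*}
In a $\chi$-unitary frame diagonalizing $\omega$, the form $p\,\xi\wedge(\omega+\I\chi)^{p-1}$ is $(\omega+\I\chi)^p$ times $\sum_j\xi_{j\bar j}/(\lambda_j+\I)$. So the counterpart of \eqref{eq:key} is
\begin{equation}\label{eq:dkey}
\xi\wedge P'(\omega)=\sum_j\frac{\cos\tau+\lambda_j\sin\tau}{1+\lambda_j^2}\,\xi_{j\bar j}\,\mu_\omega .
\end{equation}

On a fiber, with $\theta=\theta_0$, we have $\tau=0$. Thus $P'(\omega_b)$ is closed and positive. Define $\ell(\xi)=\xi|_{X_b}\wedge P'(\omega_b)/\mu_b$ on $X_b$, and let $\langle\,\cdot\,\rangle$ be the average with respect to $\mu_b$.

In any complex splitting $TX=\V\oplus\Hz$, the part of $\im(e^{-\I\theta_0}\alpha^{m+1})$ of top vertical degree can be written $(m+1)\,\eta\wedge\mu_b$. Here $\eta(x)$ is a real $(1,1)$-form on $T_{\pi(x)}B$, which does not depend on the splitting. By \eqref{eq:chiB}, we have $\tilde\chi_B=\langle\eta\rangle$.

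\begin{lemma}
The form $\eta$ is positive, and $\tilde\chi_B$ is K\"ahler.
\end{lemma}

\begin{proof}
Let $h$ be the sesquilinear form on $T^{1,0}_xX$ given by the matrix of $\alpha$. It is nondegenerate on $\V_x$, because $\alpha^m$ does not vanish on the fiber. So each nonzero $v\in T^{1,0}_{\pi(x)}B$ has a lift $\tilde v$ with $h(\tilde v,\V_x)=0$. On $\V_x\oplus\mathbb{C}\tilde v$ the matrix of $h$ is block triangular, with determinant $\det(h|_{\V_x})\,h(\tilde v,\tilde v)$. Hence the value of the Hermitian form $\eta$ on $v$ is $\im h(\tilde v,\tilde v)=|\tilde v|_\chi^2>0$. The form $\tilde\chi_B=\langle\eta\rangle$ is therefore positive, and it is closed by \eqref{eq:chiB}.
\end{proof}

Consequently, Lemma \ref{lem:linear} applies on the fibers and on the base as before, and Lemma \ref{lem:solve} holds with $\eta$ in place of $\chi_\Hz$.

\subsection{Approximate solutions}
Let $\omega=\eps^{-1}\beta+\omega_X+\eps\xi$ as in Lemma \ref{lem:exp}. Since $\beta^{n+1}=0$, the form $\binom{N}{n}^{-1}\eps^n(\omega+\I\chi)^N$ is polynomial in $(\eps,\beta,\xi)$, and equals
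\[
\alpha^m\wedge\beta^n+\eps\Bigl(m\,\xi\wedge\alpha^{m-1}\wedge\beta^n+\frac{n}{m+1}\,\alpha^{m+1}\wedge\beta^{n-1}\Bigr)+O(\eps^2).
\]
Dividing by $\alpha^m\wedge\beta^n=e^{\I\theta_0}\mu_b\wedge\beta^n$ and taking the argument, we obtain
\[
\theta_\chi(\omega)=\theta_0+\eps\bigl(\Lambda_\beta\eta-\ell(\xi)\bigr)+\eps^2R,
\]
with $R$ smooth as in Lemma \ref{lem:exp}. This has the same form as \eqref{eq:exp}. The proof of Proposition \ref{prop:app} used only that expansion, Lemma \ref{lem:solve} and the equation on the base. It therefore gives forms $\omega_{k,r}=O(\eps^{-1})$ in $[\omega_X+k\omega_B]$ and constants $\theta_j$ with
\[
\theta_\chi(\omega_{k,r})=\sum_{j=0}^r\theta_j\eps^j+O(\eps^{r+1}).
\]
It follows that $\int_X(\omega_{k,r}+\I\chi)^N\ne0$ for $k\gg0$, and that the argument $\theta$ of this integral satisfies
\begin{equation}\label{eq:tau}
\tau=\theta-\theta_\chi(\omega_{k,r})=O(\eps^{r+1}).
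\end{equation}

\subsection{Proof of Theorem \ref{thm:dhym}}
Define $P$ on $X$ with this $\theta$, take $\delta$ and $r$ as in \eqref{eq:choice}, and expand $P(\omega_{k,r}+dd^cu)=\sum_j\gamma_j\wedge(dd^cu)^j$. As before, the $\gamma_j$ are closed and $O(\eps^{-N})$. The form $\gamma_0=(\sin\tau)\mu_{\omega_{k,r}}$ has integral zero by the choice of $\theta$, and it is $O(\eps^{r+1-N})$ by \eqref{eq:tau}. Since $|\lambda_j|\le C\eps^{-1}$, the numerators in \eqref{eq:dkey} are at least $1/2$ for $k\gg0$. So
\[
\gamma_1=P'(\omega_{k,r})\ge C^{-1}\eps^2\chi^{N-1}\ge\delta\chi^{N-1},
\]
where we used $N\ge2$.

Proposition \ref{prop:pert} now gives $\omega=\omega_{k,r}+dd^cu$ with $\sin(\theta-\theta_\chi(\omega))=0$ and $|dd^cu|_\chi\le\delta$. Each eigenvalue has moved by at most $\delta$, so $\theta_\chi(\omega)$ lies within $N\delta+C\eps^{r+1}$ of $\theta$. Hence $\theta_\chi(\omega)=\theta$ for $k\gg0$, and $\omega$ solves the dHYM$_\chi$ equation. \qed

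\end{document}
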